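\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{maintheorem}[theorem]{Main Theorem}{\bfseries}{\itshape}
\spnewtheorem{assumption}{Assumption}{\bfseries}{\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Exact Functions that Behave like Approximated Ones:
A Negative Solution of Reich's Problem on Halpern Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Functions that Behave like Approximated Ones}
\institute{}
\maketitle

\begin{abstract}
A standard way to reach a fixpoint of a non-expansive map is to dampen the
iteration by a vanishing pull towards an anchor. This scheme, due to
Halpern, converges in uniformly smooth Banach spaces. In 1983 Reich asked
whether, in an arbitrary Banach space, some choice of dampening factors
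makes it converge on all weakly compact convex sets with the fixpoint
property. We show that the answer is negative.
In dampened iteration for approximated functions, summable
errors are forgotten while errors as large as the dampening move the limit,
and we show that a single exact map can produce such errors by itself. This
gives a negative answer in every non-smooth space, and an exact criterion in
finite dimension.
Our main result is that smoothness does not suffice in infinite dimension.
There is a uniformly convex, real-analytic norm on $\ell_2$, arbitrarily
close to the Hilbert norm, for which every choice of dampening factors
fails, as does every other averaging scheme that forgets its errors.
Browder's approximating curve can diverge as well. Adding one dimension
yields a uniformly convex, Fr\'echet smooth space in which Halpern iteration
and the curve need not even converge weakly.
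\end{abstract}

\section{Introduction}
\label{se:intro}

Many problems in analysis, optimisation and dynamic programming ask for a
fixpoint of a non-expansive map $T\colon C\to C$, where $C$ is a closed
convex subset of a Banach space $X$. Iterating $T$ is not enough, as a
rotation of the disc shows. A widely used repair is to pull each iterate
slightly towards an \emph{anchor} $u\in C$ and to let the pull fade over
time:
\begin{equation}
  \label{eq:halpern}
  x_0=u,\qquad x_{n+1}=\beta_n u+(1-\beta_n)\,T(x_n).
\end{equation}
This is \emph{Halpern iteration}~\cite{Halpern}. If the dampening factor is
frozen at $\beta\in(0,1)$, the right-hand side becomes a contraction. Its
fixpoint
\begin{equation}
  \label{eq:curve}
  u_\beta=\beta u+(1-\beta)\,T(u_\beta)
\end{equation}
traces Browder's \emph{approximating curve}~\cite{Browder67} as
$\beta\to0$.

For bounded $C$ and suitable $(\beta_n)$, the residual $\|x_n-T(x_n)\|$
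tends to zero whatever the norm is~\cite{SS}. Convergence of the iterates is
a different matter. It holds in Hilbert
spaces~\cite{Browder67,Halpern,Wittmann} and in uniformly smooth
spaces~\cite{Reich80}. Under a fixpoint hypothesis on $C$, it also holds for
uniformly G\^ateaux differentiable norms~\cite{TU,ST}.

\paragraph{Aim of this paper.}
Reich~\cite{Reich83} asked whether one can do without such assumptions on
the norm. We follow the formulation given by Shioji and
Takahashi~\cite{ST}.

\smallskip
\noindent\fbox{\parbox{0.96\textwidth}{\textsc{Reich's problem:}
Given a Banach space $X$, is there a sequence $(\beta_n)$ in $[0,1]$ with
the following property? For every weakly compact convex $C\subseteq X$ with
the fixpoint property, every non-expansive $T\colon C\to C$ and every
$u\in C$, the sequence \eqref{eq:halpern} converges in norm to a fixpoint
of $T$.}}
\smallskip

If such a sequence exists, we say that $X$ has the \emph{Halpern property}.
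To our knowledge, only affirmative answers for special classes of spaces
have been given so far. We show that the property can fail, even for very
regular norms.

Our construction has a parallel in the work of Baldan, Gurke, K\"onig, Padoan and
Wittbold~\cite{BGKPW}, which addresses a different question. They consider a
monotone function $f$ that is known only through approximations $f_n\to f$,
and run a dampened iteration that uses $f_n$ in step $n$. Dampening erases
the influence of past errors, so the least fixpoint of $f$ is reached
whenever the errors are summable. They also observe that larger errors can
lead elsewhere.

\paragraph{One function can carry its own approximations.}
Reich's problem concerns a function that is known exactly, so approximation
seems to have no place in it. Two small examples show how it enters.

\begin{example}[Errors as large as the dampening~\cite{BGKPW}]
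  \label{ex:errors}
  The functions $f_n(y)=\frac1n+(1-\frac1n)y$ on $[0,1]$ converge to the
  identity, whose least fixpoint is $0$. The dampened iteration $y_1=0$,
  $y_{n+1}=(1-\frac1n)f_n(y_n)$ converges to $\frac12$. If $f_n$ is replaced
  by $f_{n^2}$, the errors become summable and the limit is $0$.
\end{example}

\begin{example}[A clock coordinate]
  \label{ex:clock}
  Equip the triangle $\{(z,y)\mid z,y\ge0,\ z+y\le1\}$ with the
  $\ell_1$-norm. Let $G$ be $1$-Lipschitz with $0\le G(z)\le z$. Then
  $T(z,y)=(0,y+G(z))$ is non-expansive. With anchor $u=(1,0)$, Halpern
  iteration reads
  \[
    z_{n+1}=\beta_n,\qquad y_{n+1}=(1-\beta_n)\,\bigl(y_n+G(z_n)\bigr).
  \]
  The first coordinate is a clock that displays the latest dampening factor.
  The second performs a dampened iteration with the approximations
  $f_n(y)=y+G(z_n)$ of the identity. If $\beta_n\to0$, its limit is $1$ for
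  $G(z)=z$ and $0$ for $G=0$. We will obtain divergence by switching the
  error on and off as $z$ approaches~$0$.
\end{example}

\paragraph{From corners to smooth norms.}
Example~\ref{ex:clock} depends on a corner of the unit ball: erasing $z$
shortens a vector to first order, and this pays for the push on $y$. No such
example exists in a smooth space of finite dimension. In infinite dimension,
however, each new push can use a new direction $\e_m$. We round off the
corner at $\e_m$ on a scale that shrinks with $m$, and let the map contract
along $\e_m$ just enough to pay for the rounding. The contraction is too
slow to remove the errors while they accumulate.

The paper contributes the following:
\begin{itemize}
\item A method for choosing the errors, as a function of the clock, against
  any averaging scheme that forgets its errors (\S\ref{se:clock}).
\item A negative answer to Reich's problem in every non-smooth space.
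  Smoothness turns out to be exactly the condition for convergence on
  compact sets, which settles the finite-dimensional case completely
  (\S\ref{se:nonsmooth}).
\item A uniformly convex, real-analytic renorming of $\ell_2$ without the
  Halpern property, in which the approximating curve can diverge too
  (\S\ref{ss:norm} and~\S\ref{ss:strong}).
\item A uniformly convex, Fr\'echet smooth space in which even weak
  convergence fails, for the curve and for every dampened Mann scheme
  (\S\ref{ss:weak}).
\end{itemize}
Proofs that are not given in the text are written out in the appendix.

\section{Preliminaries and Notation}
\label{se:prelim}

\subsection{Banach Spaces}

All spaces are real and all convex sets are non-empty. A map $T$ is
\emph{non-expansive} if $\|T(x)-T(x')\|\le\|x-x'\|$ for all $x,x'$. A set
has the \emph{fixpoint property} if each of its non-expansive self-maps has
a fixpoint. Compact convex sets have this property by Schauder's theorem.

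A space is \emph{smooth} if every unit vector has exactly one norming
functional, or equivalently if the norm is G\^ateaux differentiable away
from $0$. It is \emph{Fr\'echet smooth} if the norm is Fr\'echet
differentiable away from $0$. It is \emph{uniformly smooth} if
$\|x+sy\|+\|x-sy\|-2=o(s)$ as $s\to0$, uniformly in unit vectors $x,y$. It
is \emph{uniformly convex} if $\|x_n\|=\|x_n'\|=1$ and $\|x_n+x_n'\|\to2$
imply $x_n-x_n'\to0$.

In a smooth space, $Jx$ denotes the unique functional with
$\langle x,Jx\rangle=\|x\|^2=\|Jx\|^2$. The map $J$ is norm-to-weak$^*$
continuous, so $(x',x)\mapsto\langle x',Jx\rangle$ is continuous. The
$\ell_2$-sum of two uniformly convex spaces is uniformly convex.
See~\cite{DGZ,Clarkson} for these facts. We also use two classical results.

\begin{theorem}[Known results]
  \label{th:known}
  Let $C$ be a bounded closed convex subset of a Banach space $X$.
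  \begin{enumerate}
  \item If $X$ is uniformly convex, then $C$ is weakly compact and has the
    fixpoint property~\textup{\cite{Browder65}}.
  \item If $X$ is uniformly smooth, then for all $u\in C$ and all
    non-expansive $T\colon C\to C$, the sequence \eqref{eq:halpern} with
    $\beta_n=1/(n+2)$ converges in norm to a fixpoint of
    $T$~\textup{\cite{Reich80,ST}}.
  \end{enumerate}
\end{theorem}

We write $\e_1,\e_2,\dots$ for the unit vectors of $\ell_1$ and $\ell_2$,
and $|\cdot|$ for Hilbert norms. Throughout, $t_m=2^{-m}$ for $m\ge1$.

\subsection{Iteration Schemes}

We allow each iterate to be any prescribed convex combination of the anchor
and of earlier function values, as in~\cite{BCC}.

\begin{definition}[Averaging scheme]
  An \emph{averaging scheme} is a family of numbers $\pi_{n,i}\ge0$, for
  $0\le i<n$, with $\sum_{i<n}\pi_{n,i}\le1$. Its \emph{clock} is the
  sequence $z_n=1-\sum_{i<n}\pi_{n,i}$. Its \emph{iteration} for a map $T$
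  and an anchor $u$ is
  \[
    x_n=z_n u+\sum_{i<n}\pi_{n,i}\,T(x_i)\qquad(n\ge0).
  \]
\end{definition}

Suppose that the scheme is run on the identity of $\R$ with anchor $0$, and
that evaluation number $i$ is perturbed by $\xi_i$. By linearity, there are
weights $h_{n,i}\ge0$ that depend only on the scheme such that
\begin{equation}
  \label{eq:influence}
  y_n=\sum_{i<n}\pi_{n,i}(y_i+\xi_i)\ \text{ for all }n
  \quad\Longleftrightarrow\quad
  y_n=\sum_{i<n}h_{n,i}\,\xi_i\ \text{ for all }n.
\end{equation}
We call the scheme \emph{forgetful} if $\lim_n h_{n,i}=0$ for every $i$.
This is the robustness on which~\cite{BGKPW} is built: no single error has a
lasting effect.

\begin{definition}[Dampened Mann scheme]
  \label{de:mann}
  A \emph{dampened Mann scheme} consists of sequences $(\alpha_n)$ and
  $(\beta_n)$ in $[0,1]$ with $\sum_n\beta_n=\infty$. Its iteration is
  $x_0=u$ and
  \[
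    x_{n+1}=\beta_n u+(1-\beta_n)\bigl(\alpha_nx_n+(1-\alpha_n)T(x_n)\bigr).
  \]
\end{definition}

This is the recursion of~\cite{KimXu,BGKPW}, and $\alpha_n=0$ gives
\eqref{eq:halpern}. With $\lambda_n=(1-\beta_n)(1-\alpha_n)$ it becomes
$x_{n+1}=(1-\beta_n-\lambda_n)x_n+\lambda_nT(x_n)+\beta_nu$. Hence it is an
averaging scheme, with
\begin{equation}
  \label{eq:mannclock}
  z_{n+1}=(1-\beta_n-\lambda_n)z_n+\beta_n,\qquad
  h_{n,i}=\lambda_i\prod_{i<j<n}(1-\beta_j).
\end{equation}
In particular, every dampened Mann scheme is forgetful.

\section{Dampened Iteration with a Clock}
\label{se:clock}

\subsection{Errors that Vanish and Errors that Persist}

Two scalar estimates describe the two behaviours seen in
Example~\ref{ex:errors}. The first is well known~\cite{Xu} and underlies the
theorem of~\cite{BGKPW} on summable errors.

\begin{lemma}[Errors under dampening]
  \label{le:errors}
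  Let $a_n,\xi_n\ge0$ and $\gamma_n\in[0,1]$.
  \begin{enumerate}
  \item Suppose that $a_{n+1}\le(1-\gamma_n)a_n+\gamma_n\delta_n+\xi_n$ for
    all $n$, where $\sum_n\gamma_n=\infty$, $\limsup_n\delta_n\le0$ and
    $\sum_n\xi_n<\infty$. Then $a_n\to0$.
  \item Suppose that $a_{n+1}\ge(1-\gamma_n)a_n+\xi_n$ for all $n$. Then
    for $k<n$,
    \[
      a_n\ge\Bigl(1-\sum_{k\le i<n}\gamma_i\Bigr)\sum_{k\le i<n}\xi_i .
    \]
  \end{enumerate}
\end{lemma}

For a general scheme, the critical size of the errors is that of the clock.
If $\xi_i=z_i$, then $y_n=1-z_n$ solves the recursion in
\eqref{eq:influence}, so $\sum_{i<n}h_{n,i}z_i=1-z_n$. In a forgetful scheme
the first $k$ terms of this sum tend to $0$. This proves the next lemma.

\begin{lemma}[Late errors have full weight]
  \label{le:balance}
  If a scheme is forgetful and $z_n\to0$, then for every $k$ there is $n>k$
  with $\sum_{k\le i<n}h_{n,i}z_i\ge\frac12$.
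\end{lemma}

\subsection{Error Profiles}

An autonomous map cannot see the index $n$, so the errors have to be a
function of the clock. Fix a constant $b\in(0,1]$.

\begin{definition}[Profile, request]
  A \emph{profile} is a $b$-Lipschitz map $g\colon[0,1]\to\ell_1$ with
  $g(0)=0$ and non-negative coordinates $g_m$.

  Given a clock $(z_n)$, a \emph{request} is a pair $(I,m)$, where $m\ge1$
  and $I$ is a finite set of indices that contains some $i$ with $z_i>0$. A
  profile \emph{serves} $(I,m)$ if $g_m(z_i)\ge bz_i/2$ for all $i\in I$. A
  set of requests is \emph{unbounded} if $\min I$ is unbounded on it.
\end{definition}

Every profile satisfies $|g(z)-g(z')|\le b|z-z'|$ and
$\sum_mg_m(z)\le z$. The following gliding hump argument serves infinitely
many requests and leaves enough time between them for the errors to be
forgotten. The clock is not required to be monotone.

\begin{lemma}[Alternating errors]
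  \label{le:hump}
  Let $z_n\to0$ and let $\mathcal R$ be an unbounded set of requests.
  Suppose that each profile $g$ is assigned a sequence $a_n(g)\ge0$ such that
  \begin{enumerate}
  \item $a_n(g)$ depends only on $g(z_0),\dots,g(z_{n-1})$, and
  \item $a_n(g)\to0$ whenever $g$ vanishes in a neighbourhood of $0$.
  \end{enumerate}
  Then some profile $g$ serves an unbounded subset of $\mathcal R$ and
  satisfies $\liminf_na_n(g)=0$.
\end{lemma}

For the approximating curve, one explicit profile will be enough.

\begin{example}[A profile for the curve]
  \label{ex:profile}
  Let
  \[
    g^\circ(z)=b\sum_{m\ \mathrm{even}}
    \max\bigl\{0,\tfrac12t_m-|z-t_m|\bigr\}\,\e_m .
  \]
  The summands have disjoint supports, so $g^\circ$ is a profile. We have
  $g^\circ(t_m)=\frac b2t_m\e_m$ for even $m$ and $g^\circ(t_m)=0$ for odd
  $m$.
\end{example}

\section{Divergence in Non-Smooth Spaces}
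\label{se:nonsmooth}

Any corner of the unit ball can play the role that the $\ell_1$-norm has in
Example~\ref{ex:clock}.

\begin{theorem}[Corners cause divergence]
  \label{th:corner}
  If $X$ is not smooth, there is a triangle $C\subseteq X$ with a vertex $u$
  such that the following hold.
  \begin{enumerate}
  \item For every forgetful scheme there is a non-expansive
    $T\colon C\to C$ whose iteration with anchor $u$ does not converge to a
    fixpoint.
  \item There is a non-expansive $T\colon C\to C$ whose approximating curve
    with anchor $u$ does not converge.
  \end{enumerate}
\end{theorem}

Reich's problem also allows summable sequences $(\beta_n)$, which need not
give a forgetful scheme. Halpern~\cite{Halpern} excluded them in Hilbert
space. We need a version that applies in every space, so we work on a
segment.

\begin{lemma}[Summable dampening fails]
  \label{le:summable}
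  If $\sum_n\beta_n<\infty$, there is a non-expansive self-map of $[-1,1]$
  for which \eqref{eq:halpern} with $u=1$ does not converge to a fixpoint.
\end{lemma}

On compact sets, corners are the only obstruction. The implication from
smoothness to convergence below is the classical argument
of~\cite{Reich80,Wittmann,ST,Xu}. The new part is its converse.

\begin{theorem}[Exact criterion on compact sets]
  \label{th:criterion}
  For a Banach space $X$, the following are equivalent.
  \begin{enumerate}
  \item $X$ is smooth.
  \item For some $(\beta_n)$, the sequence \eqref{eq:halpern} converges to a
    fixpoint for all compact convex $C\subseteq X$, all non-expansive
    $T\colon C\to C$ and all $u\in C$.
  \item The approximating curve converges for all such $C$, $T$ and $u$.
  \end{enumerate}
\end{theorem}

\begin{corollary}[Smoothness and the Halpern property]
  \label{co:finite}
  Every space with the Halpern property is smooth, and in finite dimension
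  the converse holds. A Banach space is uniformly smooth if and only if all
  its ultrapowers have the Halpern property.
\end{corollary}

\section{Divergence in Smooth Spaces}
\label{se:smooth}

In view of Theorem~\ref{th:criterion}, one might expect a positive answer
for smooth spaces, at least if they are also uniformly convex. We now show
that this is not so.

\subsection{A Norm with Rounded Corners}
\label{ss:norm}

\begin{assumption}
  Fix $\epsilon\in(0,\frac14]$ and let $b=\epsilon/16$ be the Lipschitz
  constant of profiles. Let $D$ and $\Lambda$ be the diagonal operators on
  $\ell_2$ with $D\e_m=(1-t_m)\e_m$ and $\Lambda\e_m=t_m^2\e_m$. For
  $y\in\ell_2$ put $Q(y)=\bigl(\sum_mt_my_m^2\bigr)^{1/2}$.
\end{assumption}

\begin{definition}[The space $H$]
  For $x=(z,y)\in\R\times\ell_2$ and $k\ge0$, let $|x|^2=z^2+|y|^2$,
  $c_k=(k+2)^{-2}$ and
  \[
    r_k(x)=\bigl(c_k^2z^2+c_k^2|\Lambda y|^2+|\Lambda D^ky|^2\bigr)^{1/2}.
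  \]
  The space $H$ is $\R\times\ell_2$ with the norm
  $\|x\|_H=|x|+\epsilon\sum_{k\ge0}r_k(x)$.
\end{definition}

As $\Lambda$ is injective, each $r_k$ is a Hilbertian norm and has no
corners. Near $(0,\e_m)$, however, it grows almost like $c_k|z|$ once $|z|$
is much larger than $t_m^2/c_k$.

\begin{proposition}[Regularity of the norm]
  \label{pr:regular}
  We have $|x|\le\|x\|_H\le(1+4\epsilon)|x|$. The space $H$ is uniformly
  convex and its norm is real-analytic on $H\setminus\{0\}$.
\end{proposition}

The sum over $k$ follows the classical construction of a Lyapunov norm.
Applying $D$ essentially shifts the sum by one place. This frees the term
$r_0$, which dominates a fixed multiple of $|z|$.

\begin{lemma}[Erasing the clock pays for an error]
  \label{le:slack}
  For all $(z,y)\in H$ and all $v\in\ell_2$ with $|v|\le b|z|$,
  \[
    \|(0,Dy+v)\|_H^2\le\|(z,y)\|_H^2-\tfrac12Q(y)^2 .
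  \]
\end{lemma}

\subsection{Failure of Norm Convergence}
\label{ss:strong}

Consider the set
\[
  K=\Bigl\{(z,y)\in H\ \Big|\ z\ge0,\ y_m\ge0\text{ for all }m,\
  z+\sum_my_m\le1\Bigr\}.
\]
It is bounded, closed and convex. By Theorem~\ref{th:known} it is weakly
compact and has the fixpoint property. For a profile $g$, define
\[
  S_g(z,y)=\bigl(0,\,Dy+g(z)\bigr).
\]
This map sends $K$ into $K$, and its only fixpoint is $0$. It is
non-expansive by Lemma~\ref{le:slack}, applied to the difference of two
points.

\begin{maintheorem}[No norm convergence]
  \label{th:strong}
  Let $u=(1,0)\in K$.
  \begin{enumerate}
  \item For every forgetful scheme there is a profile $g$ such that the
    iteration for $S_g$ with anchor $u$ does not converge in norm to the
    fixpoint of $S_g$.
  \item The approximating curve of $S_{g^\circ}$ with anchor $u$ does not
    converge in norm.
  \end{enumerate}
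\end{maintheorem}

Only the profile depends on the scheme. The space, the set and the anchor
are fixed in advance. Halpern iteration is forgetful if
$\sum_n\beta_n=\infty$, and Lemma~\ref{le:summable} covers the remaining
sequences, so we obtain the announced answer.

\begin{corollary}[Reich's problem]
  For every $\delta>0$, the space $\ell_2$ has a $(1+\delta)$-equivalent
  norm that is uniformly convex, is real-analytic away from $0$, and does
  not have the Halpern property.
\end{corollary}

\subsection{Failure of Weak Convergence}
\label{ss:weak}

The errors produced by $S_g$ move to ever higher coordinates, where the weak
topology does not see them. We therefore add one coordinate that records
them. Let $E=\R\times H$ with $\|(w,x)\|_E^2=w^2+\|x\|_H^2$. This space is
uniformly convex. It is Fr\'echet smooth because $\|\cdot\|_H^2$ is
Fr\'echet differentiable everywhere. On $C=[0,1]\times K$ define
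\[
  T_g(w,z,y)=\Bigl(w+\tfrac18(1-w)\,Q(y)^2,\ S_g(z,y)\Bigr).
\]
The term $\frac12Q(y)^2$ left over in Lemma~\ref{le:slack} pays for the new
coordinate.

\begin{lemma}[Recording the errors]
  \label{le:record}
  For every profile $g$, the map $T_g$ is a non-expansive self-map of $C$.
  Its fixpoints are the points $(w,0,0)$.
\end{lemma}

\begin{maintheorem}[No weak convergence]
  \label{th:weak}
  Let $u=(0,1,0)\in C$.
  \begin{enumerate}
  \item For every dampened Mann scheme there is a profile $g$ such that the
    iteration for $T_g$ with anchor $u$ does not converge weakly to a
    fixpoint.
  \item The approximating curve of $T_{g^\circ}$ with anchor $u$ does not
    converge weakly.
  \end{enumerate}
\end{maintheorem}

\begin{proof}[sketch; see Appendix~\ref{app:smooth} for details]
  The coordinate $w$ performs a dampened iteration of the identity with
  errors of order $Q(y_n)^2$.
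  \begin{itemize}
  \item \emph{Returning to $0$:} If the profile vanishes near $0$, the
    errors that enter $w$ are summable, so $w_n\to0$.
  \item \emph{Leaving $0$:} Take two consecutive time windows, each with a
    small constant amount of dampening, the second at least as long as the
    first. Choose $m$ so that $1/t_m$ is comparable to the length of the
    second. A request served in the first window fills coordinate $m$.
    During the second window, this coordinate lifts $w$ by a constant.
  \end{itemize}
  Lemma~\ref{le:hump} lets the two regimes alternate forever. \qed
\end{proof}

In uniformly convex Fr\'echet smooth spaces, the \emph{undampened} Mann
iteration converges weakly to a fixpoint whenever
$\sum_n\alpha_n(1-\alpha_n)=\infty$~\cite{Reich79}. Dampening is meant to
upgrade this to norm convergence. In $E$, it can destroy the weak
convergence instead.

\section{Conclusion}

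\paragraph{Related Work.}
The affirmative results on Reich's problem go back
to~\cite{Halpern,Reich80,TU,Wittmann,ST,Xu}. Suzuki~\cite{Suzuki} studies a
complementary question, namely which sequences $(\beta_n)$ work in Hilbert
space. Kim and Xu~\cite{KimXu} prove convergence of dampened Mann schemes in
uniformly smooth spaces. Theorem~\ref{th:weak} shows that this hypothesis
cannot be replaced by uniform convexity and Fr\'echet smoothness, for any
parameters. A recent preprint~\cite{OpenAI} establishes the fixpoint
property for bounded closed convex sets in all reflexive spaces. We do not
use it, and our examples show that the existence of fixpoints does not make
the iteration converge.

The dampened iteration of approximated functions, its robustness under
summable errors and Example~\ref{ex:errors} are due to~\cite{BGKPW}; see
also the sequel~\cite{BGKW}. There the norm is not smooth, and convergence
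comes from monotonicity together with an anchor at the bottom of the order.
What is new here is the clock, which turns approximations into an exact map, and
the norm that keeps this map non-expansive.

The closest counterexamples we know of are those of Vigeral~\cite{Vigeral}
for stochastic games and of Ziliotto~\cite{Ziliotto} for non-convex
Hamilton--Jacobi equations. They show that discounted solutions can
oscillate as the discount vanishes. The idea of data that oscillate across
scales, used in Example~\ref{ex:profile}, appears there, and we do not claim
as new that curves of this kind can diverge in the supremum norm. Those
examples concern implicit equations in a non-smooth norm, whereas ours also
cover explicit schemes and smooth, uniformly convex norms.

Recent work on Halpern iteration in general norms mostly bounds the residual
and the oracle complexity~\cite{SS,BC,DGM}, and is not affected by our
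results. Bravo and Contreras~\cite{BC} also prove convergence of the
iterates in finite dimension when the norm is smooth. By
Theorem~\ref{th:criterion}, that assumption is necessary.

\paragraph{Future Work.}
We have not characterised the infinite-dimensional spaces with the Halpern
property. Smoothness is necessary but not sufficient, and uniform smoothness
is sufficient. Our results also leave open whether some averaging scheme
that is not forgetful converges in norm in every uniformly convex space.

\appendix

\section{Proofs for \S\ref{se:clock} (Dampened Iteration with a Clock)}

\begin{proof}[of Lemma~\ref{le:errors}]
  (1) Given $\delta>0$, choose $k$ such that $\delta_n\le\delta$ for
  $n\ge k$ and $\sum_{n\ge k}\xi_n\le\delta$. By induction on $n\ge k$,
  \[
    a_n\le a_k\prod_{k\le i<n}(1-\gamma_i)+\delta+\sum_{k\le i<n}\xi_i .
  \]
  The product tends to $0$, so $\limsup_na_n\le2\delta$.

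  (2) Unfolding the recursion gives
  $a_n\ge\sum_{k\le i<n}\xi_i\prod_{i<j<n}(1-\gamma_j)$. Each product is at
  least $1-\sum_{k\le j<n}\gamma_j$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:hump}]
  We construct profiles $g^j$ and numbers $\delta_j>0$ such that $g^j$
  vanishes on $[0,\delta_j]$. Start with $g^0=0$ and $\delta_0=1$.

  Given $g^j$, use hypothesis (2) to choose $n_j\ge j$ with
  $a_{n_j}(g^j)\le1/(j+1)$. Choose $\delta\in(0,\delta_j]$ smaller than
  every positive number among $z_0,\dots,z_{n_j}$. Since $z_n\to0$ and
  $\mathcal R$ is unbounded, there is $(I,m)\in\mathcal R$ with
  $\min I>n_j$ and $z_i\le\delta/2$ for all $i\in I$. Let $p$ be the least
  positive value and $P$ the largest value of $z_i$ on $I$. Define
  \[
    \tau_j(z)=b\max\bigl\{0,\min\{z-p/2,\ 2P-z\}\bigr\},\qquad
    g^{j+1}=g^j+\tau_j\e_m,\qquad \delta_{j+1}=p/2 .
  \]
  The function $\tau_j$ is $b$-Lipschitz and vanishes outside
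  $(\delta_{j+1},\delta)\subseteq(\delta_{j+1},\delta_j)$. It satisfies
  $\tau_j(z)\ge bz/2$ on $[p,P]$, so $g^{j+1}$ serves $(I,m)$.

  The intervals $(\delta_{j+1},\delta_j)$ are pairwise disjoint. For $z<z'$,
  the number $|\tau_j(z)-\tau_j(z')|$ is at most $b$ times the length of
  $[z,z']\cap(\delta_{j+1},\delta_j)$. Summing over $j$ shows that all $g^j$
  and their pointwise limit $g$ are profiles.

  Since $g\ge g^{j+1}$ coordinatewise, $g$ serves all the chosen requests,
  and these form an unbounded set. The functions $\tau_l$ with $l\ge j$
  vanish at $z_0,\dots,z_{n_j}$. By hypothesis (1),
  $a_{n_j}(g)=a_{n_j}(g^j)\le1/(j+1)$. \qed
\end{proof}

\section{Proofs for \S\ref{se:nonsmooth} (Divergence in Non-Smooth Spaces)}

\begin{proof}[of Theorem~\ref{th:corner}]
  Let $v$ be a unit vector with distinct norming functionals $f_1,f_2$.
  Choose $u$ with $f_1(u)-f_2(u)=2$. After subtracting a multiple of $v$, we
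  may assume that $f_1(u)=1$ and $f_2(u)=-1$. For all $z,y\in\R$,
  \[
    \|zu+yv\|\ge\max\{|y+z|,|y-z|\}=|z|+|y| .
  \]
  Let $C=\{zu+yv\mid z,y\ge0,\ z+y\le1\}$ and $b=1$. For a profile $g$, the
  function $G=\sum_mg_m$ is $1$-Lipschitz with $0\le G(z)\le z$. Hence
  \[
    T(zu+yv)=(y+G(z))\,v
  \]
  maps $C$ into $C$, and it is non-expansive by the inequality above. All
  its fixpoints have $z=0$.

  (1) The iterates are $x_n=z_nu+y_nv$, where $(z_n)$ is the clock. By
  \eqref{eq:influence}, $y_n=\sum_{i<n}h_{n,i}G(z_i)$. If $z_n\not\to0$,
  then no profile gives convergence to a fixpoint. So assume $z_n\to0$.

  If $g$ vanishes near $0$, only finitely many $G(z_i)$ are non-zero, and
  $y_n\to0$ because the scheme is forgetful. Let $\mathcal R$ consist of the
  requests $(\{k,\dots,n-1\},1)$ with
  $\sum_{k\le i<n}h_{n,i}z_i\ge\frac12$. This set is unbounded by
  Lemma~\ref{le:balance}. If $g$ serves such a request, then
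  $y_n\ge\frac14$. Lemma~\ref{le:hump} with $a_n=y_n$ provides a profile
  with $\liminf_ny_n=0$ and $\limsup_ny_n\ge\frac14$.

  (2) Solving \eqref{eq:curve} gives
  $u_\beta=\beta u+(1-\beta)\beta^{-1}G(\beta)\,v$. For $g=g^\circ$ and
  $\beta=t_m$, this tends to $0$ along odd $m$ and to $v/2$ along even $m$.
  \qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:summable}]
  Let $(x_n)$ be the iteration for $x\mapsto-x$. If $x_n\not\to0$, we are
  done. Otherwise there is a last index $k$ with $x_k=1$. Then $\beta_n<1$
  for all $n\ge k$, and there is $\eta\in(0,\frac12]$ with $x_n\le1-2\eta$
  for all $n>k$.

  The map $x\mapsto-\min\{x,1-\eta\}$ is a non-expansive self-map of
  $[-1,1]$ whose only fixpoint is $0$. Its iteration $(x_n')$ satisfies
  \[
    x_{n+1}'-x_{n+1}=(1-\beta_n)\max\{x_n-x_n',\ x_n-1+\eta\}.
  \]
  By induction, $|x_n'-x_n|\le\eta$ for all $n$. Hence the maximum equals
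  $\eta$ for $n=k$ and $x_n-x_n'$ for $n>k$. It follows that
  $|x_n'-x_n|=\eta\prod_{k\le i<n}(1-\beta_i)$ for $n>k$. This has a
  positive limit, so $x_n'\not\to0$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:criterion}]
  If $X$ is not smooth, (3) fails by Theorem~\ref{th:corner}. Statement (2)
  fails by the same theorem when $\sum_n\beta_n=\infty$, and by
  Lemma~\ref{le:summable}, applied to a segment of $X$, otherwise.

  Now let $X$ be smooth and let $C$ be compact and convex with diameter
  $\Delta$. For every fixpoint $q$, non-expansiveness gives
  $\langle u_\beta-T(u_\beta),J(u_\beta-q)\rangle\ge0$. Since
  $u-u_\beta=\frac{1-\beta}{\beta}(u_\beta-T(u_\beta))$, we obtain
  $\langle u-u_\beta,J(q-u_\beta)\rangle\le0$. Moreover
  $\|u_\beta-T(u_\beta)\|\le\beta\Delta$. Thus every cluster point $p$ of
  the curve, as $\beta\to0$, is a fixpoint with
  \begin{equation}
    \label{eq:vi}
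    \langle u-p,J(q-p)\rangle\le0\quad\text{for all fixpoints }q .
  \end{equation}
  For two cluster points $p,p'$, adding the two instances of \eqref{eq:vi}
  gives $\|p-p'\|^2\le0$. By compactness the curve converges to $p$, which
  proves (3).

  For (2), take $\beta_n=1/(n+2)$. Then
  \[
    \|x_{n+2}-x_{n+1}\|\le(1-\beta_{n+1})\|x_{n+1}-x_n\|
    +(\beta_n-\beta_{n+1})\Delta ,
  \]
  so $x_{n+1}-x_n\to0$ by Lemma~\ref{le:errors}(1). Since
  $\|x_{n+1}-T(x_n)\|\le\beta_n\Delta$, all cluster points of $(x_n)$ are
  fixpoints. By compactness and \eqref{eq:vi}, the numbers
  $\delta_n=2\langle u-p,J(x_{n+1}-p)\rangle$ satisfy
  $\limsup_n\delta_n\le0$. The subgradient inequality
  $\|x+x'\|^2\le\|x\|^2+2\langle x',J(x+x')\rangle$ gives
  \[
    \|x_{n+1}-p\|^2\le(1-\beta_n)\|x_n-p\|^2+\beta_n\delta_n .
  \]
  Hence $x_n\to p$, again by Lemma~\ref{le:errors}(1). \qed
\end{proof}

\begin{proof}[of Corollary~\ref{co:finite}]
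  Compact convex sets are weakly compact and have the fixpoint property,
  and in finite dimension weakly compact sets are compact. So the first
  sentence follows from Theorem~\ref{th:criterion}.

  Uniform smoothness passes to ultrapowers, which then have the Halpern
  property by Theorem~\ref{th:known}(2). If $X$ is not uniformly smooth,
  there are $\delta>0$, positive numbers $s_n\to0$ and unit vectors
  $x_n,y_n$ such that
  \[
    \|x_n+sy_n\|+\|x_n-sy_n\|-2\ge\delta s
  \]
  for $s=s_n$. The left-hand side is convex in $s$ and vanishes at $0$, so
  the inequality holds for all $s\ge s_n$. In an ultrapower along a free
  ultrafilter on $\N$, the classes of $(x_n)$ and $(y_n)$ satisfy it for all
  $s>0$. This ultrapower is not smooth and thus lacks the Halpern property.
  \qed
\end{proof}

\section{Proofs for \S\ref{se:smooth} (Divergence in Smooth Spaces)}
\label{app:smooth}

\begin{proof}[of Proposition~\ref{pr:regular}]
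  On $[0,1]$, the function $t^2(1-t)^k$ is largest at $t=2/(k+2)$. Hence
  $\|\Lambda D^k\|\le4c_k$, and
  \begin{equation}
    \label{eq:rk}
    c_k^2\bigl(z^2+|\Lambda y|^2\bigr)\le r_k(x)^2\le17c_k^2|x|^2 .
  \end{equation}
  Since $\sum_kc_k<\frac23$, we get $\sum_kr_k(x)\le4|x|$. So $\|\cdot\|_H$
  is a norm with the stated bounds.

  \emph{Uniform convexity.} Let $\|x_n\|_H=\|x_n'\|_H=1$ and
  $\|x_n+x_n'\|_H\to2$. Every summand of the norm satisfies the triangle
  inequality, so $|x_n|+|x_n'|-|x_n+x_n'|\to0$. As
  $|x_n|,|x_n'|\in[\frac12,1]$, the angle between $x_n$ and $x_n'$ tends to
  $0$. Thus $x_n-s_nx_n'\to0$ for $s_n=|x_n|/|x_n'|$. Taking
  $\|\cdot\|_H$ gives $s_n\to1$, and so $x_n-x_n'\to0$.

  \emph{Analyticity.} Fix $x=(z,y)\ne0$ and put $a=z^2+|\Lambda y|^2>0$.
  Extend the quadratic form $q_k=r_k^2$ complex-bilinearly to the
  complexification of $\R\times\ell_2$. By \eqref{eq:rk}, we have
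  $q_k(x)\ge ac_k^2$ and
  \[
    |q_k(x+\zeta)-q_k(x)|\le17c_k^2\bigl(2|x||\zeta|+|\zeta|^2\bigr).
  \]
  So there is $\rho>0$, independent of $k$, such that
  $|q_k(x+\zeta)-q_k(x)|\le\frac12q_k(x)$ for $|\zeta|<\rho$. On this ball,
  the principal square root of $q_k(x+\zeta)$ is holomorphic and bounded by
  $6c_k|x|$. The series of these roots converges uniformly, so its sum is
  holomorphic. The summand $|\cdot|$ is real-analytic at $x$ as well. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:slack}]
  Write $x=(z,y)$. Using $|\Lambda Dy|\le|\Lambda y|$ and the triangle
  inequality in $\R^2$,
  \[
    r_k(0,Dy)\le\bigl(c_k^2|\Lambda y|^2+|\Lambda D^{k+1}y|^2\bigr)^{1/2}
    \le r_{k+1}(x)+(c_k-c_{k+1})|\Lambda y| .
  \]
  We also have
  $r_0(x)\ge\max\{\frac14|z|,|\Lambda y|\}\ge\frac18|z|+\frac14|\Lambda y|$.
  Summing over $k$ and using $c_0=\frac14$ gives
  \[
    \sum_{k\ge0}r_k(0,Dy)\le\sum_{k\ge1}r_k(x)+\tfrac14|\Lambda y|
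    \le\sum_{k\ge0}r_k(x)-\tfrac18|z| .
  \]
  Since $|x|\ge|y|$, it follows that
  $\|(0,Dy)\|_H\le\|x\|_H-(|y|-|Dy|)-\frac\epsilon8|z|$. On the other hand,
  $\|(0,v)\|_H\le2|v|\le\frac\epsilon8|z|$. Therefore
  \[
    \|x\|_H-\|(0,Dy+v)\|_H\ge|y|-|Dy|\ge0 .
  \]
  Multiply this by $\|x\|_H+\|(0,Dy+v)\|_H\ge|y|\ge\frac12(|y|+|Dy|)$. The
  result is
  \[
    \|x\|_H^2-\|(0,Dy+v)\|_H^2\ge\tfrac12\bigl(|y|^2-|Dy|^2\bigr)
    \ge\tfrac12Q(y)^2,
  \]
  where the last step uses $1-(1-t_m)^2\ge t_m$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:strong}]
  (1) For every profile, the first coordinate of $x_n$ is the clock $z_n$.
  We may therefore assume that $z_n\to0$. Write $x_n=(z_n,y_n)$. The
  coordinates of $y_n$ satisfy
  \[
    y_{n,m}=\sum_{i<n}\pi_{n,i}\bigl((1-t_m)y_{i,m}+g_m(z_i)\bigr).
  \]
  Fix $m$ and let $\tilde y_n=\sum_{i<n}h_{n,i}g_m(z_i)\ge0$. We claim that
  $y_{n,m}\ge(1-t_m)^n\tilde y_n$. If this holds for all smaller indices,
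  then by \eqref{eq:influence}
  \[
    y_{n,m}\ge\sum_{i<n}\pi_{n,i}(1-t_m)^{i+1}\bigl(\tilde y_i+g_m(z_i)\bigr)
    \ge(1-t_m)^n\tilde y_n ,
  \]
  which proves the claim.

  Let $\mathcal R$ consist of the requests $(\{k,\dots,n-1\},m)$ with
  $\sum_{k\le i<n}h_{n,i}z_i\ge\frac12$ and $(1-t_m)^n\ge\frac12$. It is
  unbounded by Lemma~\ref{le:balance}, since $m$ can be chosen after $n$. If
  $g$ serves such a request, the claim gives $y_{n,m}\ge b/8$.
  Lemma~\ref{le:hump} with $a_n=0$ provides a profile with
  $\limsup_n\|x_n\|_H\ge b/8$.

  (2) Solving \eqref{eq:curve} coordinatewise for $\beta=t_m$ gives
  $u_\beta=(\beta,\eta_m\e_m)$, where
  \begin{equation}
    \label{eq:eta}
    \eta_m=0\quad(m\text{ odd}),\qquad
    \eta_m=\frac{b(1-t_m)}{2(2-t_m)}\quad(m\text{ even}).
  \end{equation}
  So $|u_\beta|$ tends to $0$ along odd $m$ and to $b/4$ along even $m$.
  \qed
\end{proof}

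\begin{proof}[of Lemma~\ref{le:record}]
  Put $\varphi(w,y)=w+\frac18(1-w)Q(y)^2$. On $C$ we have $Q(y)\le1$, so
  $\varphi(w,y)\in[0,1]$ and $T_g$ maps $C$ into $C$. The description of the
  fixpoints follows from the fact that $S_g$ fixes only $0$.

  Take two points $(w,z,y)$ and $(w',z',y')$ of $C$, labelled so that
  $Q(y)\ge Q(y')$. Let $a=Q(y)^2/8\in[0,1]$. Then
  \[
    \varphi(w,y)-\varphi(w',y')
    =(1-a)(w-w')+\tfrac18(1-w')\bigl(Q(y)^2-Q(y')^2\bigr).
  \]
  Since $Q$ is a norm, $0\le Q(y)^2-Q(y')^2\le2Q(y)Q(y-y')$. Hence
  \[
    |\varphi(w,y)-\varphi(w',y')|
    \le(1-a)|w-w'|+\sqrt a\cdot\tfrac1{\sqrt2}Q(y-y') .
  \]
  By the Cauchy--Schwarz inequality and $(1-a)^2+a\le1$,
  \[
    |\varphi(w,y)-\varphi(w',y')|^2\le|w-w'|^2+\tfrac12Q(y-y')^2 .
  \]
  Lemma~\ref{le:slack} with $v=g(z)-g(z')$ gives
  \[
    \|S_g(z,y)-S_g(z',y')\|_H^2\le\|(z-z',y-y')\|_H^2-\tfrac12Q(y-y')^2 .
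  \]
  Adding the last two inequalities shows that $T_g$ is non-expansive. \qed
\end{proof}

The proof of the second main theorem needs a supply of suitable time
windows.

\begin{lemma}[Windows]
  \label{le:windows}
  Consider a dampened Mann scheme with $z_n\to0$. For every $k$ there are
  finite intervals $I,I'$ of indices, with $\min I\ge k$ and
  $\min I'=\max I+1$, and there is $m\ge1$, such that
  \begin{gather}
    \label{eq:w1}
    \sum_{n\in I}\beta_n\le\tfrac14,\qquad
    \sum_{n\in I'}\beta_n\le\tfrac14,\qquad
    \sum_{n\in I}\lambda_nz_n\ge\tfrac1{16},\\
    \label{eq:w2}
    t_m\sum_{n\in I}\lambda_n\le\tfrac18,\qquad
    \tfrac1{16}\le t_m\sum_{n\in I'}\lambda_n\le\tfrac18 .
  \end{gather}
\end{lemma}

\begin{proof}
  By \eqref{eq:mannclock}, $\beta_n\le z_{n+1}\to0$. Enlarge $k$ so that
  $\beta_n\le\frac18$ and $z_n\le\frac1{32}$ for $n\ge k$. Since
  $\sum_n\beta_n=\infty$, we can cut $\{k,k+1,\dots\}$ into consecutive
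  finite intervals $I_1,I_2,\dots$ with
  $\frac18\le\sum_{n\in I_j}\beta_n\le\frac14$.

  Again by \eqref{eq:mannclock}, $\lambda_nz_n=\beta_n(1-z_n)+z_n-z_{n+1}$.
  Therefore
  \[
    \sum_{n\in I_j}\lambda_nz_n\ge\tfrac{31}{32}\cdot\tfrac18-\tfrac1{32}
    \ge\tfrac1{16}.
  \]
  As $z_n\to0$, the sums $L_j=\sum_{n\in I_j}\lambda_n$ tend to infinity. So
  there is $j$ with $1\le L_j\le L_{j+1}$. Take $I=I_j$ and $I'=I_{j+1}$,
  and choose $m$ with $\frac1{16}<t_mL_{j+1}\le\frac18$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:weak}]
  (1) Write $x_n=(w_n,z_n,y_n)$. The middle coordinate is the clock, and it
  is $0$ at every fixpoint. If $z_n\not\to0$, any profile will do, so assume
  $z_n\to0$. The other coordinates satisfy
  \begin{align}
    \label{eq:yrec}
    y_{n+1,m}&=(1-\beta_n-\lambda_nt_m)\,y_{n,m}+\lambda_ng_m(z_n),\\
    \label{eq:wrec}
    w_{n+1}&=(1-\beta_n)\,w_n+\tfrac18\lambda_n(1-w_n)\,Q(y_n)^2 .
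  \end{align}
  In particular, $w_n$ depends only on $g(z_0),\dots,g(z_{n-1})$.

  \emph{Returning to $0$.} Suppose that $g$ vanishes near $0$. Then
  $g(z_n)=0$ for all large $n$. For these $n$, summing \eqref{eq:yrec} over
  $m$ and using $0\le y_{n,m}\le1$ gives
  \[
    \lambda_nQ(y_n)^2\le\lambda_n\sum_mt_my_{n,m}
    \le\sum_my_{n,m}-\sum_my_{n+1,m}.
  \]
  The right-hand side telescopes, so $\sum_n\lambda_nQ(y_n)^2<\infty$. By
  \eqref{eq:wrec} and Lemma~\ref{le:errors}(1), $w_n\to0$.

  \emph{Leaving $0$.} Let $\mathcal R$ be the set of requests $(I,m)$ for
  which the interval $I$ is followed by an interval $I'$ satisfying
  \eqref{eq:w1} and \eqref{eq:w2}. It is unbounded by
  Lemma~\ref{le:windows}. Suppose that $g$ serves $(I,m)\in\mathcal R$.

  We have $\sum_{i\in I\cup I'}(\beta_i+\lambda_it_m)\le\frac34$. Applying
  Lemma~\ref{le:errors}(2) to \eqref{eq:yrec} with $k=\min I$ gives
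  \[
    y_{n,m}\ge\frac14\sum_{i\in I}\lambda_i\frac{bz_i}2\ge\frac b{128}
    \qquad\text{for all }n\in I'.
  \]
  Hence $Q(y_n)^2\ge t_m(b/128)^2$ for $n\in I'$. Either $w_n>\frac12$ for
  some $n\in I'$, or Lemma~\ref{le:errors}(2) applied to \eqref{eq:wrec}
  with $k=\min I'$ gives
  \[
    w_{\max I'+1}\ge\frac34\sum_{n\in I'}\frac{\lambda_n}{16}\,t_m
    \Bigl(\frac b{128}\Bigr)^2\ge2^{-23}b^2 .
  \]
  In both cases $w_n\ge2^{-23}b^2$ for some $n>\max I$.

  Lemma~\ref{le:hump} with $a_n=w_n$ now provides a profile with
  $\liminf_nw_n=0$ and $\limsup_nw_n\ge2^{-23}b^2$. Since $w$ is a
  continuous linear functional on $E$, the sequence $(x_n)$ does not
  converge weakly.

  (2) For $\beta=t_m$, the curve passes through $(w,\beta,\eta_m\e_m)$ with
  $\eta_m$ as in \eqref{eq:eta}. Here $Q(\eta_m\e_m)^2=\beta\eta_m^2$, and
  the first coordinate of \eqref{eq:curve} becomes
  \[
    w=\tfrac18(1-\beta)(1-w)\,\eta_m^2 .
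  \]
  So $w=0$ for odd $m$, while $w\to b^2/(128+b^2)$ along even $m$. The curve
  does not converge weakly. \qed
\end{proof}

\end{document}
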